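\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Loss-optimal on-chip pulse shaping of entangled photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the lowest loss at which a passive chip can shape a frequency-bin qudit line by line, and give a circuit that attains it. A bus with $d-1$ all-pass microrings applies any amplitude and phase mask to $d$ bins, with no crosstalk at the bin centers. For intrinsic linewidth $\kappa$ and bin spacing $\Delta\omega$, its efficiency is at least $e^{-2\pi\kappa/\Delta\omega}$ in every dimension. We prove that this constant is sharp, and that no passive time-invariant device with the same dissipation rate does better on any mask. Twelve rings, the number in the existing six-channel shaper, then control entangled qudits in $13\times13$ ($7\times7$) dimensions with shared (independent) filters, compared with $6\times6$ ($3\times3$). At the same intrinsic quality factor and 3~GHz spacing, the ring loss per photon falls from 4.8~dB to at most 2.9~dB, or 1.4~dB for qutrits. Dividing a mask between two entangled photons halves the worst-case loss of a fringe shift at large $d$ and, for lossless rings and generic phases, the number of rings. All results are theoretical.
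\end{abstract}

\maketitle

\section{Introduction}
Photon pairs entangled over discrete frequency bins can carry many dimensions through a single fiber or waveguide. Such biphoton frequency combs (BFCs) are therefore an attractive resource for quantum information processing and networking~\cite{Kues2019,Lu2023}. Most uses of them require a pulse shaper, which multiplies each bin by a programmable complex number~\cite{Weiner2000}. A shaper alone controls the temporal correlations of the pair~\cite{Peer2005}, and shapers interleaved with phase modulators form a universal frequency processor~\cite{Lukens2017}.

Wu \emph{et al.}~\cite{Wu2024} brought biphoton shaping on chip with a silicon filter bank~\cite{Cohen2024}, in which one ring removes each bin from the input and a second ring returns it to the output. Their twelve rings gave phase control on a 3~GHz grid in $6\times6$ dimensions with constrained phases, or $3\times3$ with independent phases, at about 6~dB of loss per photon. The same chip has since operated at 2~GHz, with additional loss~\cite{Su2026}, and a four-channel bank has been built into an integrated frequency processor~\cite{Congia2026}. A recent design handles 18 lines at 3.33~GHz with 36 rings. At the quality factor of Ref.~\cite{Cohen2024}, its simulated loss is 4.2--4.8~dB after optimization of the ring linewidth~\cite{Capmany2026}.

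All of these devices spend two rings per bin and face the same compromise: narrow filters absorb the photon, while broad filters disturb neighboring bins~\cite{Nussbaum2022,Capmany2026}. These studies leave open how much of the loss is due to the filter bank and how much is unavoidable. General limits on lossy tuners~\cite{Nadarloo2026} do not settle the question, since they compare device settings at one frequency, whereas a shaper must meet conditions at many frequencies at once.

In this paper, we find the highest efficiency with which any passive device can apply a given mask, and show that $d-1$ rings on one bus attain it. We obtain the worst case over masks exactly for every $d$. As $d$ grows, the worst-case loss rises to
\begin{equation}
\label{eq:dB}
\frac{20\pi}{\ln 10}\,\frac{\kappa}{\Delta\omega}~\mathrm{dB}\approx 27.3\,\frac{\kappa}{\Delta\omega}~\mathrm{dB}
\end{equation}
and never exceeds it. For a fixed number of rings, the circuit more than doubles the dimension of each qudit, adds amplitude control, and removes crosstalk at the bin centers. We then show what more can be gained by dividing the task between two entangled photons. We report no experiments or simulations; every number below is quoted from the literature or evaluated from a closed formula.

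The ingredients have a long history. All-pass cavities are established dispersion compensators~\cite{Madsen1998} and have been proposed for repetition-rate multiplication~\cite{Preciado2008}. Treating uniform dissipation as a shift of the complex frequency is Darlington's predistortion method~\cite{Darlington1939}, and Youla and Saito brought Pick interpolation into circuit synthesis~\cite{Youla1967}. Our contribution is to use these tools to obtain the optimal line-by-line shaper, its loss--resolution limit, and the consequences for entangled pairs.

\section{Theory and Proposed Setup}
\label{sec:theory}
We consider a BFC $\sum_{k=1}^d\alpha_k|k\rangle_s|k\rangle_i$ whose signal and idler bins lie at $\omega_k^{(s)}=\omega_p/2+\Omega_k$ and $\omega_k^{(i)}=\omega_p/2-\Omega_k$. Here $\omega_p$ is the pump frequency and $\Omega_k=\Omega_0+k\Delta\omega$. The correlation function has fringes of period $T=2\pi/\Delta\omega$. Filters on the two photons act as
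\begin{equation}
\label{eq:pair}
\alpha_k\longrightarrow \alpha_k\,H_s(\omega_k^{(s)})\,H_i(\omega_k^{(i)}).
\end{equation}
We take the bins to be narrow until Sec.~\ref{sec:width}.

For one photon with bins $\omega_1,\dots,\omega_d$, a \emph{mask} is a complex vector $w$ with $\max_k|w_k|=1$. A filter applies it with \emph{efficiency} $\eta$ if, up to a global phase,
\begin{equation}
\label{eq:task}
H(\omega_k)=\sqrt{\eta}\,w_k,\qquad k=1,\dots,d.
\end{equation}
This condition involves the complete transfer function, so it leaves no room for crosstalk. For a phase mask, $\eta$ is the probability that the photon survives.

We allow any linear time-invariant device whose stored energy $E\ge0$ is dissipated at a rate of at least $\kappa>0$:
\begin{equation}
\label{eq:energy}
\frac{dE}{dt}\le |a_\mathrm{in}|^2-|a_\mathrm{out}|^2-\kappa E.
\end{equation}
We call such a device \emph{admissible}. The class includes filter banks, coupled resonators, gratings, and delay-line circuits, provided no component has an intrinsic quality factor above $Q_i=\omega/\kappa$.

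Multiplying Eq.~(\ref{eq:energy}) by $e^{\kappa t}$ and integrating from an empty device gives
\begin{equation}
\int_{-\infty}^{t}\!dt'\,e^{\kappa t'}|a_\mathrm{out}|^2\le\int_{-\infty}^{t}\!dt'\,e^{\kappa t'}|a_\mathrm{in}|^2 .
\end{equation}
The map from $e^{\kappa t/2}a_\mathrm{in}$ to $e^{\kappa t/2}a_\mathrm{out}$ is thus a causal, time-invariant contraction. Its Laplace transfer function $S(s)$ is therefore analytic, with $|S|\le1$, for $\mathrm{Re}\,s>0$~\cite{Foures1955}. For fields varying as $e^{i\omega t}$,
\begin{equation}
\label{eq:schur}
H(\omega)=S(\kappa/2+i\omega).
\end{equation}

The proposed shaper is a single bus coupled in sequence to $N$ rings of intrinsic linewidth $\kappa$. Ring $n$ has a tunable resonance $\nu_n$ and a tunable coupling rate $g_n$, and there are no drop ports. With Lorentzian resonances, as in Ref.~\cite{Wu2024}, the transfer function is $H=\prod_nh_n$, where
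\begin{equation}
\label{eq:ring}
h_n=\frac{\frac{\kappa-g_n}{2}+i(\omega-\nu_n)}{\frac{\kappa+g_n}{2}+i(\omega-\nu_n)}=\frac{s-p_n}{s+p_n^*},
\end{equation}
$s=\kappa/2+i\omega$, and $p_n=g_n/2+i\nu_n$. Each $p_n$ can be placed anywhere in the right half-plane, and setting $g_n=0$ removes a ring. Up to a constant phase, the cascades are therefore exactly the Blaschke products of degree at most $N$. Appendix~\ref{app:FSR} treats rings with a finite free spectral range (FSR).

We use Pick's theorem~\cite{Pick1915,Garnett2007} in the following form. Given distinct points $s_k$ in the right half-plane and values $u_k$, an analytic $S$ with $|S|\le1$ and $S(s_k)=u_k$ exists if and only if
\begin{equation}
\label{eq:pick}
P_{jk}=\frac{1-u_ju_k^*}{s_j+s_k^*}
\end{equation}
is positive semidefinite. If $P$ is also singular, $S$ is unique and is a Blaschke product of degree $\mathrm{rank}\,P$. Conversely, the values of a Blaschke product of degree less than $d$ give a singular $P$.

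Set $s_k=\kappa/2+i\omega_k$, $W=\mathrm{diag}(w)$, and
\begin{equation}
K_{jk}=\frac{1}{\kappa+i(\omega_j-\omega_k)}.
\end{equation}
This matrix is positive definite, because
\begin{equation}
\label{eq:form}
c^\dagger Kc=\int_0^\infty\! dt\,e^{-\kappa t}|f(t)|^2,\quad f(t)=\sum_kc_ke^{i\omega_kt}.
\end{equation}
By Eqs.~(\ref{eq:task}) and (\ref{eq:schur}), every admissible device obeys $P=K-\eta WKW^\dagger\ge0$. The largest efficiency allowed by this inequality is
\begin{equation}
\label{eq:opt}
\eta(w)=\big\|K^{-1/2}WK^{1/2}\big\|^{-2},
\end{equation}
where $\|\cdot\|$ is the operator norm. At this value, and at no smaller one, $P$ is singular. The optimal response is then a Blaschke product of degree at most $d-1$. Hence \emph{no admissible device applies the mask $w$ with efficiency above $\eta(w)$, and a cascade of at most $d-1$ rings attains $\eta(w)$.}

The ring settings follow from a null vector $c$ of $P$. Adjoin an arbitrary point $s$, with value $S(s)$, to the data. The enlarged Pick matrix is positive semidefinite and its quadratic form vanishes on $(c,0)$, so $(c,0)$ is a null vector. The last row gives
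\begin{equation}
\label{eq:recipe}
S(s)=\frac{\sum_kc_k/(s+s_k^*)}{\sqrt{\eta(w)}\sum_kc_kw_k^*/(s+s_k^*)}.
\end{equation}
After common factors are canceled, the zeros $p_n$ of this function fix $g_n=2\,\mathrm{Re}\,p_n$ and $\nu_n=\mathrm{Im}\,p_n$. No ring belongs to a particular bin: the resonance tails that cause crosstalk in a filter bank are here part of the design.

The ring count cannot be lowered. A network of $N$ single-mode resonators with frequency-independent connections has a rational response of degree at most $N$. For the mask $(-1,1,\dots,1)$, this response is nonconstant and takes one value at $d-1$ points, so $N\ge d-1$ whenever $\eta>0$.

\section{Theoretical Results}
\subsection{Efficiency Limit}
\label{sec:limit}
A programmable shaper must handle every mask, so we define $\eta_d=\min_w\eta(w)$. Let
\begin{equation}
\label{eq:G}
\beta_j=\prod_{l\ne j}\frac{s_j-s_l}{s_j+s_l^*},\qquad G_{jk}=\frac{\kappa K_{jk}}{\sqrt{|\beta_j\beta_k|}},
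\end{equation}
and let $\Lambda$ be the largest eigenvalue of $G$. Appendix~\ref{app:worst} shows that
\begin{equation}
\label{eq:worst}
\eta_d=\Lambda^{-2},
\end{equation}
and that a pure phase mask attains the minimum. On a uniform grid, with $x=\kappa/\Delta\omega$, the two smallest cases are
\begin{equation}
\label{eq:small}
\begin{split}
\Lambda&=x+\sqrt{1+x^2}\qquad(d=2),\\
\Lambda+\Lambda^{-1}&=x^2+\sqrt{(1+x^2)(4+x^2)}\qquad(d=3).
\end{split}
\end{equation}
The first agrees with the two-state bound for a $\pi$ phase step in Ref.~\cite{Nadarloo2026}.

Although every photon passes every ring, the loss stays bounded as $d$ grows. On a uniform grid, $|f|^2$ in Eq.~(\ref{eq:form}) has period $T$ and mean $c^\dagger c$, so
\begin{equation}
\label{eq:fold}
c^\dagger Kc=\frac{1}{1-e^{-\kappa T}}\int_0^T\!dt\,e^{-\kappa t}|f(t)|^2 .
\end{equation}
The weight lies between $e^{-\kappa T}$ and 1, which gives
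\begin{equation}
\label{eq:frame}
e^{-\kappa T}C\,I\le K\le C\,I,\qquad C=\frac{T}{1-e^{-\kappa T}}.
\end{equation}
Since $WW^\dagger\le I$, we have $e^{-\kappa T}WKW^\dagger\le e^{-\kappa T}C\,I\le K$. Thus $\eta(w)\ge e^{-\kappa T}$ for all $w$ and $d$.

For the converse, take the linear phase $w_k=e^{-i\omega_k\tau}$. Replacing $c$ by $W^\dagger c$ turns $f(t)$ into $f(t+\tau)$. Choose $c_k=e^{-i\omega_kt_0}/\sqrt d$ with $t_0=T-\epsilon$, so that $|f|^2$ is the Fej\'er kernel centered on $t_0$. Fej\'er's theorem and Eq.~(\ref{eq:fold}) give
\begin{equation}
\label{eq:fejer}
\eta(w)\le\frac{c^\dagger Kc}{c^\dagger WKW^\dagger c}\longrightarrow\frac{e^{-\kappa t_0}}{e^{-\kappa(t_0-\tau)}}=e^{-\kappa\tau}
\end{equation}
as $d\to\infty$, uniformly for $0\le\tau\le T-2\epsilon$. Since $\epsilon>0$ is arbitrary, we arrive at the main result,
\begin{equation}
\label{eq:main}
\eta_d\ge e^{-2\pi\kappa/\Delta\omega},\qquad\lim_{d\to\infty}\eta_d=e^{-2\pi\kappa/\Delta\omega},
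\end{equation}
which is Eq.~(\ref{eq:dB}). Arbitrary line-by-line control costs as much as storing the photon for one period of the comb.

The limit is also the typical value. For random phase masks the optimal efficiency converges to $e^{-\kappa T}$, even if an arbitrary linear phase may be added to the target (Appendix~\ref{app:worst}). The lower bound in Eq.~(\ref{eq:main}) holds unchanged for rings of finite FSR and for unevenly spaced bins (Appendix~\ref{app:FSR}).

\subsection{Shared and Distinct Filters}
\label{sec:filters}
We now turn to the two configurations of Ref.~\cite{Wu2024}. With shared filters, the signal and idler bands lie a whole number of FSRs apart and traverse the same rings, which imposes $w_k^{(i)}=w_{d-k+1}^{(s)}$. One cascade of $d-1$ rings applies any such pair of masks, with efficiency at least $e^{-\kappa T}$ per photon.

With distinct filters, each photon has its own cascade of $d-1$ rings. Any operation $W_s\otimes W_i$ is then available with pair efficiency $\eta(w^{(s)})\eta(w^{(i)})$. This is optimal, because each filter must be proportional to its own mask. If the photons must stay in one waveguide, we treat their bins as one set of $2d$ frequencies, separated by at least $\Delta\omega$ modulo the FSR. Then $2d-1$ rings give independent masks with efficiency at least $e^{-\kappa T}$ per photon.

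\begin{table}[b]
\caption{\label{tab:compare}Twelve rings with $Q_i=6.15\times10^5$ on a 3~GHz grid, arranged as the filter bank of Ref.~\cite{Wu2024} or as all-pass cascades. Losses are calculated per shaped photon and include only dissipation in the rings.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Filter bank & Cascade\\
\hline
Shared filters & $6\times6$ & $13\times13$\\
Distinct filters & $3\times3$ & $7\times7$\\
Rings for $d$ bins & $2d$ & $d-1$\\
Tuning controls for $d$ bins & $3d$ & $2d-2$\\
Loss, $d=3$ & 4.8~dB & $\le1.4$~dB\\
Loss, any $d$ & 4.8~dB & $\le2.9$~dB\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} compares the architectures. We use $Q_i=6.15\times10^5$, the value measured in Ref.~\cite{Cohen2024} as quoted in Ref.~\cite{Capmany2026}, so that $\kappa/2\pi=314$~MHz. An isolated filter-bank channel with loaded ring linewidth $\gamma$ transmits $(1-\kappa/\gamma)^4$. At $\gamma/2\pi=1.3$~GHz, this accounts for 4.8~dB of the measured 6~dB. Broadening the rings until this transmission reaches $e^{-\kappa T}$ requires $\gamma>2\Delta\omega/\pi$. Each channel then passes the adjacent bin with a relative amplitude above $1/(1+\pi^2)\approx9\%$.

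The advantage can instead be spent on resolution. Within the same 4.8~dB, the cascade applies every mask at a spacing of 1.8~GHz, and every qutrit mask at 0.84~GHz. Both spacings are below the 2~GHz of Ref.~\cite{Su2026}. For the 18 lines at 3.33~GHz in Ref.~\cite{Capmany2026}, the cascade needs 17 rings instead of 36, and its ring loss is at most 2.6~dB.

As an example that can be checked by hand, consider a $\pi$ phase on the middle of three bins, one of the biphoton phase patterns of Ref.~\cite{Wu2024}. Measure frequency from the middle bin and set two rings to
\begin{equation}
\nu_\pm=\pm\Delta\omega/\sqrt2,\qquad g_\pm=g=\sqrt{2\Delta\omega^2+\kappa^2}.
\end{equation}
Then $S=(Z-g)/(Z+g)$, where $Z=s+(\Delta\omega^2+\kappa^2/4)/s$. At the outer bins $Z=\kappa$, and at the middle bin $Z=g^2/\kappa$. The three amplitudes are therefore
\begin{equation}
\frac{g-\kappa}{g+\kappa}\,(-1,\,1,\,-1).
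\end{equation}
For the parameters above, the loss is 1.3~dB. It is optimal because the degree of $S$ is less than three.

\subsection{Nonlocal Shaping}
\label{sec:nonlocal}
If the goal is to shape the BFC itself, only the product of the two filters in Eq.~(\ref{eq:pair}) is prescribed. We now let $\eta$ denote the pair efficiency,
\begin{equation}
\label{eq:joint}
H_s(\omega_k^{(s)})H_i(\omega_k^{(i)})=\sqrt\eta\,w_k .
\end{equation}
Placing the whole mask on the signal gives $\eta\ge e^{-\kappa T}$. One can sometimes do better, because the idler frequency decreases with $k$, so that delaying the idler acts like advancing the signal. The same anticorrelation underlies nonlocal dispersion cancellation~\cite{Franson1992}.

Consider a shift of the correlation fringes by $\tau\in[0,T)$, that is, $w_k=e^{-ik\Delta\omega\tau}$. It can be produced by delaying the signal by $\tau$ or the idler by $T-\tau$. A delay line is admissible, so by Sec.~\ref{sec:theory} a cascade does at least as well. Appendix~\ref{app:nonlocal} shows that no pair of admissible filters does better at large $d$. The optimal pair efficiency thus tends to
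\begin{equation}
\label{eq:shift}
\eta=e^{-\kappa\min(\tau,\,T-\tau)}.
\end{equation}
The worst fringe shift costs half as many decibels as the worst linear phase on one photon.

For general masks, the gain is limited. Suppose that only the central pair $k_0$ is to be transmitted. At every other $k$, at least one filter must vanish. We divide each $S$ by the factors $(s-s_k)/(s+s_k^*)$ belonging to these zeros. The quotients are still bounded by one, by the maximum principle, so
\begin{equation}
\label{eq:spike}
\eta\le\prod_{k\ne k_0}\frac{(k-k_0)^2}{(k-k_0)^2+x^2}\longrightarrow\left[\frac{\kappa T/2}{\sinh(\kappa T/2)}\right]^2
\end{equation}
as $d\to\infty$. For $\kappa T\gg1$ the limit behaves as $(\kappa T)^2e^{-\kappa T}$. Even with both photons available, the exponent in Eq.~(\ref{eq:main}) cannot be improved for all masks in this regime.

Entanglement also saves rings. For $\kappa=0$, a ring multiplies the pair amplitude by $(\Omega-\zeta^*)/(\Omega-\zeta)$, with $\mathrm{Im}\,\zeta>0$ if it acts on the signal and $\mathrm{Im}\,\zeta<0$ if it acts on the idler. Causality therefore no longer confines the poles to one half-plane. Suppose that each ring can be assigned to either photon, for example by a switch that exchanges the two buses. Appendix~\ref{app:nonlocal} shows that $N$ lossless rings then realize almost every biphoton phase mask if and only if
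\begin{equation}
\label{eq:count}
d\le2N+1.
\end{equation}
On one photon, an open set of phase masks is out of reach of a cascade as soon as $d>N+1$. Twelve lossless rings thus suffice for generic phases on two entangled 25-level systems. A small $\kappa$ changes the amplitudes by $O(\kappa)$ and lowers the fidelity by $O(\kappa^2)$. Unlike Eq.~(\ref{eq:main}), these last estimates are not uniform in the mask.

\subsection{Finite Linewidths and Drift}
\label{sec:width}
Real bins have a nonzero width. Write $H_k=H(\omega_k)$ and $H=H(\omega_k+\delta)$. The Pick matrix of these two frequencies has a nonnegative determinant. Using $|1-HH_k^*|^2=|H-H_k|^2+(1-|H|^2)(1-|H_k|^2)$, this condition becomes
\begin{equation}
|H-H_k|^2\le\frac{\delta^2}{\kappa^2}\,(1-|H_k|^2)(1-|H|^2).
\end{equation}
Apply a phase mask to one photon of any normalized state $\psi$, in which that photon has rms detuning $\sigma$ from its bin center. Let $W$ act with constant phase across each bin. Averaging over the spectrum gives $\|H\psi-\sqrt\eta\,W\psi\|^2\le(1-\eta)\sigma^2/\kappa^2$. If $\mathcal F$ is the fidelity of the transmitted state to $W\psi$, the squared distance from $\sqrt\eta\,W\psi$ to the line spanned by $H\psi$ is $\eta(1-\mathcal F)$. With $\eta\ge e^{-\kappa T}$, it follows that
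\begin{equation}
\label{eq:fidelity}
\mathcal F\ge1-(e^{\kappa T}-1)\,\frac{\sigma^2}{\kappa^2}.
\end{equation}
For the parameters of Table~\ref{tab:compare}, $\sigma/2\pi\le30$~MHz guarantees $\mathcal F>0.99$ for every phase mask and dimension.

Lorentzian bins of any width can be treated exactly. If bin $k$ has a normalized Lorentzian power spectrum $L_k$ of full width $\Gamma$, a photon in that mode emerges in the same mode with amplitude
\begin{equation}
\int d\omega\,L_k(\omega)H(\omega)=S\!\left(\frac{\kappa+\Gamma}{2}+i\omega_k\right),
\end{equation}
by Poisson's formula. Prescribing these amplitudes is the problem of Sec.~\ref{sec:theory} with $\kappa$ replaced by $\kappa+\Gamma$. The cascade is again optimal, and the sharp limit is $e^{-(\kappa+\Gamma)T}$. This measure counts distortion and delay as loss. At $\Gamma/2\pi=900$~MHz it gives at most 11.1~dB, compared with $[(\gamma-\kappa)/(\gamma+\Gamma)]^4$, or about 14~dB, for a channel of the filter bank.

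Finally, resonance errors do not accumulate along the cascade. Equation~(\ref{eq:ring}) gives $|\partial h_n/\partial\nu_n|=(1-|h_n|^2)/\kappa$. For $a,b\in[0,1]$ we have
$b(1-a^2)+a(1-b^2)=(a+b)(1-ab)\le1-a^2b^2$. The product rule and induction on the number of rings then yield
\begin{equation}
|dH|\le\frac{1-|H|^2}{\kappa}\max_n|d\nu_n|,
\end{equation}
an instance of the contraction law discussed in Ref.~\cite{Nadarloo2026}. If every resonance is held within 5~MHz, no bin amplitude changes by more than 0.016, however many rings are used.

\section{Discussion and Conclusion}
We have determined the efficiency limit of passive line-by-line shaping for every mask and every set of bins, and shown that a ring cascade attains it with fewer than half the resonators of a filter bank. Equation~(\ref{eq:main}) also fixes the useful resolution of a material platform. To apply arbitrary masks to many bins within 3~dB, the spacing must be about nine intrinsic linewidths, and this spacing is sufficient.

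The cascade remains to be built, and its advantage rests on assumptions that an experiment must meet. The rings need equal intrinsic linewidths and accurately set tunable couplers, whose excess loss counts toward $\kappa$. The loss advantage in Table~\ref{tab:compare} survives an increase of $\kappa$ by a factor of 1.6 for arbitrary $d$, or 3.5 for qutrits. Bus and fiber-coupling losses are additional in both architectures. The cascade also does not block light between the bins. It is a shaper for an existing comb, whereas the chip of Ref.~\cite{Wu2024} also carves one from a broadband source.

One theoretical question remains open. When a phase mask may be divided between the photons, Eqs.~(\ref{eq:main}) and (\ref{eq:shift}) place the worst-case pair efficiency at large $d$ between $e^{-\kappa T}$ and $e^{-\kappa T/2}$. We have not determined its exact value. For independent operations on the two qudits, as required inside a frequency processor, Eqs.~(\ref{eq:opt}) and (\ref{eq:worst}) give the complete answer.

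\appendix

\section{Worst-Case Masks}
\label{app:worst}
\subsection{Finite Dimension}
The proof of Eq.~(\ref{eq:worst}) uses the classical inverse of a Cauchy matrix. The resulting symmetry, and its connection to interpolation, were developed in an abstract setting by Garcia and Putinar~\cite{Garcia2008}. We give a direct argument.

Let $B(s)=\prod_l(s-s_l)/(s+s_l^*)$. Its residue at $-s_m^*$ is $-\kappa/\beta_m^*$. The function $B(s)/(s-s_k)$ has the same poles and vanishes at infinity, so
\begin{equation}
\frac{B(s)}{s-s_k}=\sum_m\frac{\kappa}{\beta_m^*(s_k+s_m^*)(s+s_m^*)}.
\end{equation}
At $s=s_j$ the left side equals $\delta_{jk}\beta_k/\kappa$. Therefore $\kappa^2\sum_mK_{jm}K_{mk}^*/\beta_m^*=\beta_k\delta_{jk}$. With $\Theta=\mathrm{diag}(\beta_k/|\beta_k|)$, this reads
\begin{equation}
\label{eq:sym}
G\,\Theta\,G^*=\Theta,
\end{equation}
where the star denotes entrywise conjugation. Thus $G^{-1}$ is unitarily equivalent to $G^*$, and the spectrum of $G$ is invariant under inversion. In particular, $\Lambda^{-1}I\le G\le\Lambda I$.

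The rescaling from $K$ to $G$ is diagonal and commutes with $W$, so the Pick condition is $G\ge\eta WGW^\dagger$. Since $WGW^\dagger\le\Lambda I\le\Lambda^2G$, every mask has $\eta(w)\ge\Lambda^{-2}$.

Now let $v$ be a unit vector with $Gv=\Lambda v$, and put $y=\Theta v^*$. Equation~(\ref{eq:sym}) gives $Gy=\Lambda^{-1}y$. Because $|y_k|=|v_k|$ for all $k$, there is a phase mask with $W^\dagger y=v$. Evaluating the Pick condition on $y$ gives $\Lambda^{-1}\ge\eta\Lambda$, which proves Eq.~(\ref{eq:worst}).

For $d=2$ and $d=3$, the spectra are $\{\Lambda,\Lambda^{-1}\}$ and $\{\Lambda,1,\Lambda^{-1}\}$. Equation~(\ref{eq:small}) follows from $\mathrm{Tr}\,G=\sum_j|\beta_j|^{-1}$.

\subsection{Imperfect and Random Masks}
Define the norm $\mathcal N(u)=\|K^{-1/2}\mathrm{diag}(u)K^{1/2}\|$. We have shown that $\mathcal N(u)\le\Lambda\max_k|u_k|$, and the bin amplitudes of any admissible device satisfy $\mathcal N\le1$. Suppose that a device applies the worst mask imperfectly, with $|H(\omega_k)-\sqrt\eta\,w_k|\le\epsilon\sqrt\eta$ and $\epsilon<1$. The triangle inequality gives $\sqrt\eta\,\Lambda(1-\epsilon)\le1$, or $\eta\le\eta_d/(1-\epsilon)^2$. Tolerating a small amount of crosstalk therefore relaxes the limit only slightly.

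Next let the phases on a uniform grid be independent and uniformly distributed. Fix a small $\epsilon>0$ and a finite set of delays whose gaps modulo $T$ are less than $\epsilon$. Fix also a block length $n$ and a tolerance. With probability tending to one as $d\to\infty$, the mask contains, for each of these delays, a block of $n$ bins that matches the corresponding linear phase within the tolerance.

Whatever linear phase is then added to the whole mask, one block approximates a delay in $[T-3\epsilon,T-2\epsilon]$ modulo $T$. The efficiency of the whole mask cannot exceed the optimum for this block. By Eq.~(\ref{eq:fejer}) and the continuity of $\mathcal N$, that optimum is at most $e^{-\kappa(T-3\epsilon)}$ plus an error, which can be made arbitrarily small by taking $n$ large and then the tolerance small. Together with Eq.~(\ref{eq:main}), this proves convergence in probability to $e^{-\kappa T}$.

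\section{Finite Free Spectral Range}
\label{app:FSR}
Let all rings have round-trip time $t_R=2\pi/\omega_\mathrm{FSR}$, with $\omega_\mathrm{FSR}\ge\Delta\omega$. A ring with self-coupling $\rho\in[0,1)$ and resonance $\nu$ has the response
\begin{equation}
h=\frac{\rho-e^{i\nu t_R}z}{1-\rho\,e^{i\nu t_R}z},\qquad z=e^{-(\kappa/2+i\omega)t_R}.
\end{equation}
Up to a constant phase, this is a Blaschke factor of the unit disk with an arbitrary zero $\rho e^{-i\nu t_R}$. Pick's theorem holds on the disk with $1-z_jz_k^*$ as the denominator in Eq.~(\ref{eq:pick})~\cite{Garnett2007}. At most $d-1$ rings therefore attain Eq.~(\ref{eq:opt}) with $K$ replaced by
\begin{equation}
\widetilde K_{jk}=\frac{t_R}{1-z_jz_k^*},
\end{equation}
which tends to $K$ as $t_R\to0$. Its quadratic form is
\begin{equation}
\label{eq:discrete}
c^\dagger\widetilde Kc=t_R\sum_{n=0}^\infty e^{-\kappa nt_R}|f(nt_R)|^2.
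\end{equation}

We assume only that the bins are separated by at least $\Delta\omega$ modulo $\omega_\mathrm{FSR}$, and use the following result of Graham and Vaaler~\cite{Graham1981}, rescaled to our units. Let $D(t)=e^{-\kappa t}$ for $t\ge0$ and $D(t)=0$ otherwise. There are continuous integrable functions $M_-\le D\le M_+$ whose Fourier transforms vanish for $|\omega|\ge\Delta\omega$, and whose integrals are
\begin{equation}
\int dt\,M_-=\frac{T}{e^{\kappa T}-1},\qquad\int dt\,M_+=\frac{T}{1-e^{-\kappa T}}.
\end{equation}

Equation~(\ref{eq:discrete}) lies between the two sums $t_R\sum_{n\in\mathbb Z}M_\pm(nt_R)|f(nt_R)|^2$. By Poisson summation, these equal
\begin{equation}
\sum_{j,k}c_j^*c_k\sum_{l\in\mathbb Z}\widehat M_\pm(\omega_j-\omega_k+l\omega_\mathrm{FSR})=c^\dagger c\int dt\,M_\pm,
\end{equation}
since only the terms with $j=k$ and $l=0$ survive. Hence $\widetilde K$ obeys Eq.~(\ref{eq:frame}), and the cascade applies every mask with $\eta\ge e^{-\kappa T}$. For the 115~GHz FSR of Ref.~\cite{Wu2024}, this covers up to 38 bins at 3~GHz.

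\section{Bounds for Nonlocal Shaping}
\label{app:nonlocal}
\subsection{Fringe Shifts}
Write $u_k=H_s(\omega_k^{(s)})$ and $v_k=H_i(\omega_k^{(i)})$. For $f(t)=\sum_kc_ke^{ik\Delta\omega t}$, let $f_u$ be the same sum with coefficients $u_k^*c_k$, and put $q_u=|f|^2-|f_u|^2$. Define $f_v$ and $q_v$ likewise. Applying the two Pick conditions to all time translates of $f$ gives, for every $t$,
\begin{equation}
\begin{split}
Q_u(t)&=\int_0^\infty dt'\,e^{-\kappa t'}q_u(t+t')\ge0,\\
Q_v(t)&=\int_0^\infty dt'\,e^{-\kappa t'}q_v(t-t')\ge0.
\end{split}
\end{equation}
The signs differ because the idler frequency decreases with $k$. Both functions have period $T$, and differentiation shows that $q_u=\kappa Q_u-\dot Q_u$ and $q_v=\kappa Q_v+\dot Q_v$.

Let $\mu(t)$ be the $T$-periodic weight equal to $e^{\kappa|t|}$ for $|t|\le T/2$. It is continuous and satisfies $|\dot\mu|\le\kappa\mu$. Integration by parts over one period gives
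\begin{equation}
\begin{split}
\int dt\,\mu q_u&=\int dt\,(\kappa\mu+\dot\mu)Q_u\ge0,\\
\int dt\,\mu q_v&=\int dt\,(\kappa\mu-\dot\mu)Q_v\ge0.
\end{split}
\end{equation}
The maps $f\mapsto f_u$ and $f\mapsto f_v$ are thus contractions in the same weighted norm, and so is their product. If $u_kv_k=\sqrt\eta\,e^{-ik\Delta\omega\tau}$, this means
\begin{equation}
\eta\int dt\,\mu(t)|f(t+\tau)|^2\le\int dt\,\mu(t)|f(t)|^2 .
\end{equation}
Take $|f|^2$ to be the Fej\'er kernel centered on zero. As $d\to\infty$, the bound on $\eta$ tends to $\mu(0)/\mu(-\tau)$, which is Eq.~(\ref{eq:shift}).

\subsection{Number of Rings}
This argument adapts classical rational interpolation; see Ref.~\cite{Glader2008} for unimodular data. For $\kappa=0$, the joint responses of at most $N$ rings are exactly the functions $(q+ip)/(q-ip)$, where $p(\Omega)$ and $q(\Omega)$ are real polynomials of degree at most $N$, not both zero. Indeed, each nonreal root of $q-ip$ specifies one signal or idler ring, and real roots cancel.

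For a mask $e^{i\theta_k}$, put $y_k=\tan(\theta_k/2)$, omitting the null set on which some $y_k$ is infinite. If the mask is realized, the linear system
\begin{equation}
\label{eq:linear}
p(\Omega_k)=y_k\,q(\Omega_k),\qquad k=1,\dots,d,
\end{equation}
has a nonzero solution for the $2N+2$ coefficients. Conversely, any solution with all $q(\Omega_k)\ne0$ realizes the mask.

For $d=2N+1$, the signed maximal minors of the system form a solution, for which $\prod_kq(\Omega_k)$ is a polynomial in $y$. To see that this polynomial is not identically zero, take $y_k=1/q_0(\Omega_k)$, where $q_0$ is real, has degree $N$, and vanishes at no bin. For any solution, $pq_0-q$ has degree at most $2N$ and has $2N+1$ zeros. Hence $q=pq_0$ and $p$ is constant. The system then has full rank, and its minors give a nonzero multiple of $(p,q)=(1,q_0)$. Almost every mask is therefore realized. Smaller $d$ follows by adding auxiliary bins.

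For $d\ge2N+2$, a nonzero solution requires the determinant of the first $2N+2$ equations to vanish. Repeat the test with $q_0$ of degree $N+1$. Again $q=pq_0$, which now forces $p=q=0$. The determinant is thus a nonzero polynomial in $y$, and the realizable masks have measure zero. This proves Eq.~(\ref{eq:count}).

On one photon, the phase of a lossless cascade decreases monotonically with frequency, by at most $2\pi N$ in total. Consider the open set of masks whose phase rises by an amount in $(0,2\pi/d)$ from each bin to the next. The cascade phase must then fall by more than $2\pi(1-1/d)$ in each of $d-1$ intervals. The total exceeds $2\pi(d-2)$, so $N\ge d-1$.

\end{document}
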